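\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tO}{\tilde{O}}

\title{Maximum Coverage in Turnstile Streams\\ from a Grid of Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum coverage problem asks which $k$ of $d$ given subsets of $[n]$ have the largest
union. Ene, Epasto, Mirrokni, Nguyen, Nguyen, Woodruff, and Zhong showed that one pass over a
turnstile stream suffices for a $(1-1/e-\eps)$ approximation, with $\tO(d/\eps^3)$ space and
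$\tO(1)$ update time. We give a short, self-contained proof of their theorem. We sample the
items, cut the incidence matrix into a random grid, and record only which cells are nonzero. This
yields an overestimate of every subset, and a few random subsets cover all the items that were
added by mistake. The proof uses no earlier sketch as a subroutine and does not classify items by
how many subsets contain them.
\end{abstract}

\section{Introduction}
An instance of maximum coverage consists of $d$ subsets of a universe of $n$ items and a budget
$k$. A solution picks $k$ of the subsets, and its value is the size of their union. The greedy
algorithm attains a $1-1/e$ fraction of the optimum \cite{NWF78}, and no polynomial-time algorithm
improves this constant unless P $=$ NP \cite{Fei98}. In a turnstile stream, however, items enter
and leave the subsets one update at a time, and there is no room to store the instance that greedy
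would read. Ene, Epasto, Mirrokni, Nguyen, Nguyen, Woodruff, and Zhong \cite{EEM25} proved that
nearly the same ratio can still be reached, with polylogarithmic time per update and with space
that is nearly linear in $d$. This paper gives a simpler algorithm and proof for their result.

\subsection{Related Work}
McGregor and Vu \cite{MV19} and Bateni, Esfandiari, and Mirrokni \cite{BEM17} obtained the ratio
$1-1/e-\eps$ in one pass over streams without deletions. Both sample items until the optimum is
$\tO(k/\eps^2)$, and both take a union bound over all solutions. The sketch of \cite{BEM17} also
keeps at most $\tO(d/(\eps k))$ memberships per item. This is justified by the observation that
$\eps k$ random subsets are likely to cover any item with more memberships than that. We use the
sampling idea and this observation, and we prove the forms of them that we need.

The closest work is \cite{EEM25}, whose proof is the only one we know for turnstile streams. It
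rebuilds the sketch of \cite{BEM17} under deletions, and it invokes the main sketching theorem of
\cite{BEM17} and the sampling theorem of \cite{MV19}. It divides the items into large and small
ones, bounds each kind by a counting argument, and shows that hashing isolates them in buckets.
Within each bucket it samples again at all rates, with an $L_0$ sketch and a CountSketch for every
rate. A further $L_0$ sketch per subset selects the final answer.

Our remaining tools also have precedents. Indyk and Vakilian \cite{IV19} use $4$-wise independent
hashing of the universe, random subsets, and random groups of subsets for large-factor
approximations to maximum coverage. Our decoding rule is that of Bloom filters \cite{Blo70} and the
Count-Min sketch \cite{CM05}, and one sketch per pair of hash classes is a familiar design for
dynamic graphs \cite{CCE16}. Pairing a weak hash function with a truly random table goes back to
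Dietzfelbinger and Meyer auf der Heide \cite{DM90}. Choosing the sparsest sample whose solution
clears a threshold is due to Jaud, Wirth, and Choudhury \cite{JWC23}.

\subsection{Our Contributions}
The instance is an $n\times d$ matrix $\bA$, with item $i$ belonging to subset $j$ exactly when
$A_{ij}\neq 0$. We prove the main theorem of \cite{EEM25} with all of its parameters.

\begin{theorem}[Theorem 1 of \cite{EEM25}]\label{thm:max}
For every integer $k\ge 0$ and every $\eps\in(0,1)$, there is a one-pass turnstile streaming
algorithm for maximum coverage on an $n\times d$ matrix $\bA$ that uses $\tO(d/\eps^3)$ space,
spends $\tO(1)$ time per update, and returns a $(1-1/e-\eps)$ approximation with probability at
least $1-1/d$.
\end{theorem}

Our algorithm is a linear sketch with polynomial-time post-processing. The space bound counts all
of its random bits. Beyond the standard analysis of greedy, the proof needs only the Chernoff and
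Chebyshev inequalities.

The simplification comes from not recovering any part of $\bA$ exactly. Suppose that we know which
items are covered by a random group of subsets containing subset $j$, and we guess that all of
them lie in $j$. An item that such a group covers with probability $q$ is guessed wrongly with
probability at most $q$. But a second random group, which we add to the solution, misses that item
with probability $1-q$. Since
\[
q(1-q)\le 1/4\qquad\text{for every } q,
\]
logarithmically many repetitions leave no item that is both wrongly guessed and uncovered.
Moreover, a group of at most $k$ subsets is a feasible solution, so it covers few sampled items
and is cheap to sketch. These two remarks take the place of the sketching theorem of \cite{BEM17}
and of the counting, isolation, and recovery arguments of \cite{EEM25}.

\subsection{Road Map}
Section~\ref{sec:prelim} fixes the model and lists the standard facts we use.
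Section~\ref{sec:max} gives the algorithm and proves Theorem~\ref{thm:max}.

\section{Preliminaries}\label{sec:prelim}
\textbf{Notation.} For a matrix $\bM$ and a set $S$ of columns, $N_{\bM}(S)$ is the set of rows
that have a nonzero entry in some column of $S$. We say that $S$ \emph{covers} these rows. Put
$f_{\bM}(S)=|N_{\bM}(S)|$ and $\OPT(\bM)=\max_{|S|\le k}f_{\bM}(S)$, and write $\OPT$ for
$\OPT(\bA)$. The notation $\tO(\cdot)$ hides factors polylogarithmic in $n$, $d$, and $1/\eps$.

\subsection{Streaming Model}
The matrix $\bA$ starts at zero, and an update $(i,j,c)$ adds the integer $c$, of either sign, to
$A_{ij}$. As in \cite{EEM25}, the magnitude of each $c$ and the length of the stream are at most
$\mathrm{poly}(n)$. Thus $|A_{ij}|\le\Delta$ for a known $\Delta=\mathrm{poly}(n)$. The stream does
not depend on the algorithm's random choices. From now on $\bA$ denotes the final matrix.

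\subsection{Useful Facts}
\paragraph{Greedy \cite{NWF78}.} Each step of greedy adds a column that covers the most new rows.
By averaging over an optimal solution, a step closes at least a $1/k$ fraction of the gap to
$\OPT(\bM)$. So $s\le k$ steps cover at least $(1-e^{-s/k})\OPT(\bM)$ rows.

\paragraph{Chernoff's Inequality.} If $X$ is a sum of independent indicators, $\E X\le\mu$, and
$0<\gamma\le1$, then $\Pr[|X-\E X|>\gamma\mu]\le 2e^{-\gamma^2\mu/3}$.

\paragraph{Chebyshev's Inequality.} For $a>0$, $\Pr[|X-\E X|\ge a]\le\mathrm{Var}[X]/a^2$.

\paragraph{Hashing.} Let $M$ be a power of two. Evaluating a random polynomial of degree at most
three over a binary field of size at least $\max(n,M)$, and keeping $\log_2M$ bits, gives a
$4$-wise independent function $[n]\to[M]$ with uniform values. It takes $\mathrm{polylog}(nM)$
space and evaluation time.

\section{Maximum Coverage Algorithm}\label{sec:max}
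We begin with an algorithm that has direct access to the final matrix. First we solve instances
with a small optimum (Lemma~\ref{lem:grid}). Next we reduce to that case by sampling
(Lemmas~\ref{lem:sample} and~\ref{lem:correct}). The resulting algorithm only ever asks whether
certain preselected submatrices of $\bA$ are zero, so we finish by replacing each question with a
counter (Lemma~\ref{lem:sketch}).

We may assume $1\le k\le d$ and $\OPT\ge1$, and we may output fewer than $k$ columns, since extra
columns do no harm. We prove the ratio $1-1/e-4\eps$ for $\eps\le1/10$. Running the algorithm with
$\eps/10$ then gives the theorem. Set
\[
\ell=\lceil\log_2n\rceil+1,\qquad
\delta=\frac1{4d\ell},\qquad
T=\Big\lceil\frac{24k}{\eps^2}\ln\frac{4d}{\delta}\Big\rceil,\qquad
\alpha=1-\frac1e-\eps>\frac12 .
\]
Here $\ell$ is the number of sampling rates, and $T=\tO(k/\eps^2)$ is the scale of the optimum
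after sampling. A sampled matrix will have $m$ rows, where $m$ is the least power of two with
$m\ge 8T/\eps+2/(\eps^2\delta)$. Note that $m=\tO(d/\eps^3)$.

\subsection{Instances with a Small Optimum}
Grid-Cover (Algorithm~\ref{alg:grid}) returns a solution $C$ together with a number $v$ that
certifies its value. It makes $L$ rounds and uses groups of $g$ columns, where
\[
L=\lceil\log_2(md/\delta)\rceil,\qquad g=1+\lfloor\eps k/L\rfloor .
\]
Thus $\eps k/L<g\le k$ and $L(g-1)\le\eps k$.

\begin{algorithm}[ht]
\caption{Grid-Cover ($m\times d$ matrix $\bB$)}\label{alg:grid}
\begin{algorithmic}[1]
\STATE Pad $\bB$ with zero columns to width $d'$, the least multiple of $g$ strictly larger than $d$.
\FOR{$r=1,\dots,L$, with all choices independent}
  \STATE Send each row to a uniformly random one of $36T$ \emph{buckets}.
  \STATE Partition $[d']$ uniformly at random into \emph{groups} of size $g$.
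         A bucket and a group form a \emph{cell}.
  \STATE Draw a uniformly random set $R_r\subseteq[d'-1]$ of size $g-1$.
\ENDFOR
\STATE For $x\in[m]$ and $j\in[d]$, define $\widehat B_{xj}=1$ if each of the $L$ cells containing
       position $(x,j)$ holds a nonzero entry of $\bB$, and $\widehat B_{xj}=0$ otherwise.
\STATE Let $R=(R_1\cup\dots\cup R_L)\cap[d]$. Run $k-|R|$ steps of greedy on $\hB$ to get $S$.
\STATE Return $C=S\cup R$ and $v=f_{\hB}(S)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:grid}
Grid-Cover returns at most $k$ columns. If $\OPT(\bB)\le 9T$, then with probability at least
$1-\delta$,
\[
\alpha\,\OPT(\bB)\le v\le f_{\bB}(C).
\]
\end{lemma}
\begin{proof}
We have $|R|\le\eps k$ and $|C|\le k$. Every nonzero position of $\bB$ is nonzero in $\hB$, so
$\OPT(\hB)\ge\OPT(\bB)$. Greedy makes at least $(1-\eps)k$ steps, and therefore
$v\ge(1-e^{\eps-1})\OPT(\hB)\ge\alpha\,\OPT(\bB)$.

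For the upper bound, call a position $(x,j)$ \emph{misleading} if $B_{xj}=0$, $\widehat B_{xj}=1$,
and $R$ does not cover row $x$ of $\bB$. If no position is misleading, then
$N_{\hB}(S)\subseteq N_{\bB}(S\cup R)$, which gives $v\le f_{\bB}(C)$.

Fix a position $(x,j)$ with $B_{xj}=0$ and a round $r$, and let $G$ be the group of $j$. The sets
$G\setminus\{j\}$ and $R_r$ are uniform $(g-1)$-subsets of $[d']\setminus\{j\}$ and
$[d']\setminus\{d'\}$, respectively. Row $x$ is zero in both columns $j$ and $d'$. Hence $G$ and
$R_r$ cover row $x$ with the same probability, say $q$.

If $G$ does not cover row $x$, the cell of $(x,j)$ is nonzero only if a row of $N_{\bB}(G)$ shares
the bucket of $x$. Since $|G|\le k$, there are at most $9T$ such rows. So, given any such $G$, this
has probability at most $9T/(36T)=1/4$. As $R_r$ is independent of the buckets and groups,
\[
\Pr[\text{the cell of $(x,j)$ in round $r$ is nonzero and $R_r$ does not cover $x$}]
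\le\Big(q+\frac14\Big)(1-q)\le\frac12 .
\]
A misleading position requires this event in all $L$ independent rounds. By a union bound, one
exists with probability at most $md\,2^{-L}\le\delta$.
\end{proof}

\subsection{Making the Optimum Small}
Max-Cover (Algorithm~\ref{alg:max}) tries every sampling rate $1/w$ with $w$ a power of two. It
hashes the items into $m$ blocks of $w$ slots and keeps one random slot from each block. These $m$
choices are fully independent, which is what a union bound over all solutions needs. They also fit
in memory, so deciding whether an item is kept takes one hash evaluation and one lookup.

\begin{algorithm}[ht]
\caption{Max-Cover ($n\times d$ matrix $\bA$)}\label{alg:max}
\begin{algorithmic}[1]
\FOR{$w=1,2,4,\dots,2^{\ell-1}$, with all choices independent}
  \STATE Draw a $4$-wise independent $h_w:[n]\to[m]\times[w]$ and a uniformly random table
         $\tau_w:[m]\to[w]$.
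  \STATE Define the $m\times d$ matrix $\bB_w$: entry $(x,j)$ is $1$ if $A_{ij}\ne0$ for some $i$
         with $h_w(i)=(x,\tau_w(x))$, and is $0$ otherwise.
  \STATE Let $(C_w,v_w)$ be the output of Grid-Cover$(\bB_w)$.
\ENDFOR
\STATE Return $C_w$ for the largest $w$ with $v_w\ge T$. If there is no such $w$, return $C_1$.
\end{algorithmic}
\end{algorithm}

The sampling error will be $\eta_w$, where $\eta_1=0$ and $\eta_w=\eps T$ for $w>1$.

\begin{lemma}\label{lem:sample}
If $\OPT/w\le 8T$, then with probability at least $1-2\delta$,
\[
f_{\bB_w}(S)\le\frac{f_{\bA}(S)}{w}+\eta_w\quad\text{whenever }|S|\le k,
\qquad\text{and}\qquad
\OPT(\bB_w)\ge\frac{(1-\eps)\OPT}{w}-\eta_w .
\]
\end{lemma}
\begin{proof}
Let $H(S)=h_w(N_{\bA}(S))$ be the set of slots reached by $S$, so that $|H(S)|\le f_{\bA}(S)$.

Fix an optimal solution $S^*$, and let $Y$ count the pairs of items of $N_{\bA}(S^*)$ that collide
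under $h_w$. Then $|H(S^*)|\ge\OPT-Y$. The collision indicators are pairwise independent, so
\[
\mathrm{Var}[Y]\le\E Y\le\frac{\OPT^2}{2mw}\le\frac{4T}{m}\,\OPT\le\frac\eps2\,\OPT .
\]
By Chebyshev's inequality and the bound $\mathrm{Var}[Y]\le\OPT^2/(2m)$, we have
$\Pr[Y>\eps\,\OPT]\le2/(\eps^2m)\le\delta$. Outside this event, $|H(S^*)|\ge(1-\eps)\OPT$.

Now fix $h_w$. It remains to show that, with probability at least $1-\delta$ over $\tau_w$,
\begin{equation}\label{eq:uniform}
\big|f_{\bB_w}(S)-|H(S)|/w\big|\le\eta_w\qquad\text{whenever }|S|\le k .
\end{equation}
The value $f_{\bB_w}(S)$ is the number of $x\in[m]$ with $(x,\tau_w(x))\in H(S)$. For $w=1$ this
is exactly $|H(S)|$. For $w>1$ it is a sum of independent indicators with mean $|H(S)|/w\le8T$. By
Chernoff's inequality with $\mu=8T$ and $\gamma=\eps/8$, a fixed $S$ violates \eqref{eq:uniform}
with probability at most $2e^{-\eps^2T/24}\le2(\delta/(4d))^k$. There are at most $(2d)^k$ sets
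$S$, and $2(\delta/2)^k\le\delta$.
\end{proof}

\begin{lemma}\label{lem:correct}
With probability at least $1-3/(4d)$, Max-Cover returns a solution that covers at least
$(1-1/e-4\eps)\OPT$ items.
\end{lemma}
\begin{proof}
Let $w^*$ be the least power of two with $\OPT/w^*\le8T$. The algorithm tries it, because
$\OPT\le n$. For each $w\ge w^*$, the first conclusion of Lemma~\ref{lem:sample} implies
$\OPT(\bB_w)\le9T$. Grid-Cover uses fresh randomness, so Lemma~\ref{lem:grid} then applies. Hence,
with probability at least $1-3\ell\delta=1-3/(4d)$, every tried $w\ge w^*$ satisfies
\begin{equation}\label{eq:sandwich}
\frac{\alpha(1-\eps)\OPT}{w}-\eta_w\ \le\ v_w\ \le\ \frac{f_{\bA}(C_w)}{w}+\eta_w .
\end{equation}
If $w^*>1$, then $\OPT/w^*>4T$, so $v_{w^*}\ge(4\alpha(1-\eps)-\eps)T\ge T$. Thus the selected $w$
is at least $w^*$, and this is trivially true when $w^*=1$ as well. The selected $w$ also has
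$\eta_w\le\eps v_w$, since either $w=1$ or $v_w\ge T$. Substituting this into both sides of
\eqref{eq:sandwich} gives
\[
f_{\bA}(C_w)\ge(1-\eps)\,w\,v_w\ge\frac{(1-\eps)^2}{1+\eps}\,\alpha\,\OPT
\ge(\alpha-3\eps)\OPT .\qedhere
\]
\end{proof}

\subsection{The Linear Sketch}
We now give up direct access to $\bA$. The tool is the usual polynomial fingerprint, which keeps
positive and negative entries from cancelling.

\begin{lemma}\label{lem:sketch}
A linear sketch with $\tO(d/\eps^3)$ bits of space and $\tO(1)$ update time produces the same
output as Max-Cover with probability at least $1-1/(4d)$.
\end{lemma}
\begin{proof}
Make all random choices of both algorithms before the stream begins. Max-Cover then depends on
$\bA$ only through which cells are nonzero. A cell of $\bB_w$ is nonzero exactly when $\bA$ has a
nonzero entry in the set $Q$ of positions $(i,j)$ such that $j$ is in the cell's group and
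$h_w(i)=(x,\tau_w(x))$ for some $x$ in the cell's bucket. Since $d'\le2d$ and $g>\eps k/L$, the
total number of cells is
\[
t=\ell\cdot L\cdot36T\cdot\frac{d'}{g}\le\frac{72\,\ell L^2\,Td}{\eps k}=\tO(d/\eps^3).
\]
Fix a prime $P>\max(\Delta,4nd^2t)$ of at most twice this size, and draw $z\in\mathbb F_P$
uniformly and independently. For each cell, maintain the counter
\[
\sum_{(i,j)\in Q}A_{ij}\,z^{(i-1)d+j}\bmod P,
\]
which is linear in $\bA$. If $\bA$ vanishes on $Q$, the counter is zero. Otherwise it is a nonzero
polynomial in $z$ of degree at most $nd$, and it vanishes with probability at most $nd/P$. So all
$t$ counters answer correctly except with probability $tnd/P<1/(4d)$.

\emph{Space.} Besides the $t$ counters, we store for each $w$ the function $h_w$, the table
$\tau_w$, and, for each round, the bucket of every row, the group of every column, and $R_r$. This
is $O(t+\ell L(m+d))=\tO(d/\eps^3)$ numbers of $\tO(1)$ bits each.

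\emph{Update time.} On an update $(i,j,c)$, compute $c\,z^{(i-1)d+j}$ by repeated squaring. For
each $w$, evaluate $h_w(i)=(x,y)$. If $y=\tau_w(x)$, add the computed value to the counters of the
$L$ cells containing $(x,j)$. In all, at most $\ell L=\tO(1)$ counters change.

\emph{Post-processing.} We never store $\hB$, since any entry can be read from $L$ counters.
Greedy keeps a covered bit for each row and a marginal gain for each column, in $\tO(m+d)$ space.
It scans $\hB$ once to initialize the gains. After that it scans a column when the column is
chosen, and a row when the row is first covered. The total time is $\tO(md)=\tO(d^2/\eps^3)$.
\end{proof}

The failure probabilities in Lemmas~\ref{lem:correct} and~\ref{lem:sketch} sum to $1/d$. This
completes the proof of Theorem~\ref{thm:max}.

\end{document}
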